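\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{thh}{Theorem}[section]
\newtheorem{lem}[thh]{Lemma}
\newtheorem{prop}[thh]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\Gamma}
\newcommand{\ov}{\overline}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the asymptotics of Christoffel functions
with power type weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Danka and Totik determined the asymptotics of Christoffel functions at a
power type singularity lying on a smooth piece of the outer boundary of the
support. We give a short proof of their theorem. Both the upper and the lower
estimate come from a Bessel function damped by a Gaussian factor. For the upper
estimate this function is approximated by polynomials with an exponentially
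small error. For the lower estimate it is the kernel of a local reproducing
formula. Curves, arcs and general compact sets are treated at the same time.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mu$ be a finite positive Borel measure whose support $\G\subset\C$ is
compact and infinite. Its $n$-th Christoffel function is
\[
\lambda_n(\mu,z_0)=\min\Big\{\int|P|^2d\mu \;:\; \deg P\le n,\ P(z_0)=1\Big\},
\]
where $P$ runs through polynomials. The reciprocal of $\lambda_n$ is the
diagonal of the reproducing kernel of the polynomials of degree at most $n$ in
$L^2(\mu)$. This accounts for the role of $\lambda_n$ in the theory of
orthogonal polynomials and of random matrices.

At points of the support where $\mu$ has a positive continuous density,
$\lambda_n$ is typically of order $1/n$. The limit of $n\lambda_n$ was found
under weak assumptions by M\'at\'e, Nevai and Totik \cite{MNT} for the circle
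and the interval, and by Totik for general real sets \cite{T00}, for Jordan
curves \cite{T10} and for Jordan arcs \cite{T14}. Danka and Totik \cite{DT} then
settled the case of a density that behaves like $|z-z_0|^\alpha$, and with it
the case of an endpoint of an arc. On the real line, scaling limits of the whole
reproducing kernel at such points were obtained by Danka \cite{Danka}, and by
Eichinger, Luki\'c and Woracek \cite{ELW} under a purely local condition; in
\cite{ELW} the scale is expressed through the Christoffel function itself. The
purpose of this paper is to give a short proof of the results of \cite{DT}.
For sets in the plane we know of no proof other than the original one.

We use the language of potential theory as in \cite{Ransford}. Let $\Omega$ be
the unbounded component of $\C\setminus\G$. The set $\partial\Omega$ is called
the outer boundary of $\G$. On a smooth arc of $\partial\Omega$ the equilibrium
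measure $\nu_\G$ has a continuous density $\omega_\G$ with respect to arc length
$s$. The only global assumption on $\mu$ is that it belongs to the class
{\bf Reg} of Stahl and Totik \cite{ST}, in the form used in \cite{DT}:
\begin{equation}\label{reg}
\lim_{n\to\infty}\ \sup_{\deg P\le n,\ P\not\equiv0}
\left(\frac{\|P\|_\G}{\|P\|_{L^2(\mu)}}\right)^{1/n}=1 .
\end{equation}
Here $\|\cdot\|_\G$ is the supremum norm on $\G$. With Euler's gamma function
$\Gamma(\cdot)$ we set
\[
L_\alpha=2^{\alpha+1}\,\Gamma\Big(\frac{\alpha+1}2\Big)
\Gamma\Big(\frac{\alpha+3}2\Big).
\]

\begin{thh}\label{thmain}
Let $\mu\in{\bf Reg}$ have compact support $\G$, and let $z_0$ be a point of the
outer boundary of $\G$. Suppose that, in some neighborhood of $z_0$, the set $\G$
is a $C^2$ Jordan arc $J$ having $z_0$ as an inner point, and
$d\mu(z)=w(z)|z-z_0|^\alpha ds(z)$, where $\alpha>-1$ and $w$ is continuous and
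strictly positive. Then
\[
\lim_{n\to\infty}n^{\alpha+1}\lambda_n(\mu,z_0)
=\frac{w(z_0)L_\alpha}{(\pi\omega_\G(z_0))^{\alpha+1}} .
\]
\end{thh}

At an endpoint both the order and the constant are different.

\begin{thh}\label{thend}
Keep the assumptions of Theorem \ref{thmain}, except that $z_0$ is now an
endpoint of $J$. Then the limit
$M(\G,z_0)=\lim_{z\to z_0,\,z\in J}\sqrt{|z-z_0|}\,\omega_\G(z)$ exists, it is
finite and positive, and
\[
\lim_{n\to\infty}n^{2\alpha+2}\lambda_n(\mu,z_0)
=\frac{w(z_0)\,\Gamma(\alpha+1)\Gamma(\alpha+2)}{(\pi M(\G,z_0))^{2\alpha+2}} .
\]
\end{thh}

These are Theorems 1.1 and 1.2 of \cite{DT}. There $\G$ is also assumed to be a
finite union of continua, which we shall not need.

The proof in \cite{DT} passes from the interval to the circle, then to
lemniscates, to Jordan curves, to arcs, and finally to general sets. It relies
on a sharp form of Hilbert's lemniscate theorem, on fast decreasing polynomials,
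on inequalities of Bernstein, Markov, Remez and Nikolskii type, and on a
discretization of $\nu_\G$ along the zeros of a Bessel function. None of these
is used below, and neither is any earlier asymptotic result on Christoffel
functions.

Our argument takes place in one small disk about $z_0=0$, with the real axis
tangent to $J$. To first order, the Green's function of $\Omega$ is
$\kappa y+\pi\omega_\G(0)|y|$ there, where $z=x+iy$ and $\kappa$ is a constant.
We consider the entire functions
\[
j(n\sigma z)\,e^{\mp in\kappa z}\,e^{-nMz^2},
\]
where $j$ is a normalized Bessel function and $M$ is large. The Gaussian factor
tends to $1$ on the scale $|z|\sim1/n$, so it does not affect the limit. On the
boundary of the disk, however, it absorbs the curvature of $J$ and leaves an
exponential gain. If $\sigma<\pi\omega_\G(0)$, this gain allows us to approximate
the function with the upper sign by a polynomial of degree $n$, which gives the
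upper estimate. If $\sigma>\pi\omega_\G(0)$, it shows that the function with the
lower sign reproduces the value at $0$ of the extremal polynomial up to a
negligible error, and the Cauchy--Schwarz inequality gives the lower estimate.

Several ingredients have a history. The Bessel function is the local model in
\cite{DT} too, and the deduction of Theorem \ref{thend} by the substitution
$z\mapsto z^2$ is taken from there. The Gaussian factor does the job that fast
decreasing polynomials do in \cite{T10,DT}. Cutting off a local model and
correcting the $\bar\partial$-error is the peak section method, see \cite{Tian},
and reproducing formulas with small errors are used for Bergman kernels in
\cite{BBS}. Lemma \ref{approx} combines Walsh's interpolation in Fekete points
\cite{Walsh} with the Cauchy--Pompeiu formula, in the manner of Dyn'kin
\cite{Dynkin}. Writing a Bessel function as a jump of Hankel functions is
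standard in Riemann--Hilbert analysis, see \cite{KV}. On the real line the
resulting reproducing property is that of the homogeneous spaces of de Branges
\cite{dB}.

\section{Tools}\label{tools}

In Sections \ref{tools}--\ref{secmain} we assume the hypotheses of Theorem
\ref{thmain}, except that (\ref{reg}) is not used until the last paragraph of
Section \ref{secmain}. Constants $C$ do not depend on $n$ or on the variable
point.

After a translation and a rotation, $z_0=0$ and $\G$ is, near $0$, the graph
$y=\gamma(x)$ of a $C^2$ function with $\gamma(0)=\gamma'(0)=0$. Put
\[
v=v(z)=y-\gamma(x),\qquad z=x+iy .
\]
We take $\delta>0$ so small that the description of $\G$ and $\mu$ is valid on
$|z|\le\delta$, and that $J_\delta=\G\cap\{|z|\le\delta\}$ is an arc cutting the
disk $|z|<\delta$ into the two domains
\[
D_\delta^\pm=\{z\;:\;|z|<\delta,\ \pm v(z)>0\}.
\]

\subsection{The Green's function}

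Let $g$ be the Green's function of $\Omega$ with pole at infinity, extended by
$0$ to $\C\setminus\Omega$. We need three classical facts about it. The first is
the Bernstein--Walsh inequality
\begin{equation}\label{BW}
|P(z)|\le\|P\|_\G\,e^{ng(z)},\qquad z\in\C,\quad\deg P\le n .
\end{equation}
The second is that (\ref{BW}) is sharp in the $n$-th root sense: the Fekete
polynomials $q_n$ of $\G$, which have degree $n$, satisfy
\begin{equation}\label{fekete}
\frac1n\log\frac{|q_n(\zeta)|}{\|q_n\|_\G}\to g(\zeta)
\quad\mbox{uniformly on compact subsets of $\Omega$.}
\end{equation}
For both see \cite[Theorems 5.5.2 and 5.5.7]{Ransford}.

The third fact concerns the boundary behavior. For small $\delta$ the function $g$
vanishes on $J_\delta$ and is of class $C^1$ on each of the closed sets
$\ov{D_\delta^\pm}$. If ${\bf n}_\pm$ are the normals pointing into
$D^\pm_\delta$, then on $J_\delta$
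\begin{equation}\label{density}
\omega_\G=\frac1{2\pi}\left(\frac{\partial g}{\partial{\bf n}_+}
+\frac{\partial g}{\partial{\bf n}_-}\right)>0 .
\end{equation}
Let us recall why. On a side of $J$ that does not belong to $\Omega$ we have
$g\equiv0$. At least one side does belong to $\Omega$. There $g$ is positive and
harmonic, and it tends to $0$ on $J$, since the points of an arc are regular.
A conformal map of a $C^2$ Jordan domain onto a disk has a continuous
non-vanishing derivative up to the boundary
\cite[Theorem 3.5]{Pommerenke}. Together with the reflection principle, this shows
that $g$ is $C^1$ up to $J$ on that side, with positive normal derivative.
Formula (\ref{density}) is then Green's formula applied to $\Delta g=2\pi\nu_\G$.

Write $A_\pm=\partial g(0)/\partial{\bf n}_\pm$ and
\[
\sigma_0=\frac{A_++A_-}2=\pi\omega_\G(0),\qquad \kappa=\frac{A_+-A_-}2 .
\]
Integrating $\partial g/\partial y$ along the vertical segment from $J$ to $z$ we
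get $g(z)=(A_\pm+o(1))|v|$ on $\ov{D^\pm_\delta}$, that is,
\begin{equation}\label{gexp}
g(z)=\kappa v+\sigma_0|v|+o(|v|),\qquad z\to0 .
\end{equation}
The next lemma replaces $v$ by $y$, at the cost of a quadratic term. It contains
all the geometry that enters the proof.

\begin{lem}\label{green}
Let $\sigma>0$, $\sigma\ne\sigma_0$. There are $M>0$ and $\delta>0$ such that,
with $h(z)=M\Re(z^2)-|z|^2$, the following hold.
\begin{description}
\item[(a)] $(\sigma+|\kappa|)|y|\le h(z)$ on $J_\delta$.
\item[(b)] If $\sigma<\sigma_0$, then $\kappa y+\sigma|y|\le g(z)+h(z)$ for
$|z|\le\delta$.
\item[(c)] If $\sigma>\sigma_0$, then $g(z)\le\kappa y\pm\sigma y+h(z)$ on
$\ov{D_\delta^\pm}$.
\end{description}
\end{lem}

\begin{proof}
Choose $B$ with $|y-v|=|\gamma(x)|\le Bx^2$ near $0$, and set
\[
\e=|\sigma-\sigma_0|/2,\qquad M=(\sigma+|\kappa|)B+2 .
\]
Let $\delta$ be so small that, for $|z|\le\delta$, the error term in
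(\ref{gexp}) is at most $\e|v|$ in absolute value, and
$(M+1)y^2\le\e|v|+x^2$. The latter is possible because
$y^2\le2v^2+2B^2x^4$. Since $h=(M-1)x^2-(M+1)y^2$, we obtain
\begin{equation}\label{yv}
(\sigma+|\kappa|)|y-v|\le(M-2)x^2\le h+\e|v| .
\end{equation}
For $v=0$ this is (a). If $\sigma<\sigma_0$, then $\sigma+\e=\sigma_0-\e$, and
(\ref{yv}) gives
\[
\kappa y+\sigma|y|\le\kappa v+(\sigma+\e)|v|+h\le g+h .
\]
If $\sigma>\sigma_0$, then $\sigma_0+\e=\sigma-\e$. On $\ov{D^\pm_\delta}$ we have
$|v|=\pm v$, so (\ref{yv}) gives
\[
g\le\kappa v\pm\sigma v-\e|v|\le\kappa y\pm\sigma y+h. \qedhere
\]
\end{proof}

\subsection{Polynomial approximation}

Let $\chi$ be a smooth function on $\C$ with $0\le\chi\le1$, which equals $1$ for
$|z|\le\delta/2$ and $0$ for $|z|\ge\delta$.

\begin{lem}\label{approx}
Let $F_n$ be entire functions such that $|F_n(z)|\le Ce^{n(g(z)-|z|^2)}$ for
$|z|\le\delta$. Then there are polynomials $P_n$ of degree at most $n$ with
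\[
\|P_n-\chi F_n\|_\G=O(e^{-\eta n}),\qquad \eta=\delta^2/8 .
\]
\end{lem}

\begin{proof}
Let $X=\{\zeta:\delta/2\le|\zeta|\le\delta\}$ and
$u_n=\pi^{-1}F_n\,\partial\chi/\partial\bar\zeta$. Then
$|u_n|\le Ce^{n(g-2\eta)}$ on $X$. By the Cauchy--Pompeiu formula, with $m$
denoting area measure,
\[
\chi(z)F_n(z)=\int_X\frac{u_n(\zeta)}{z-\zeta}\,dm(\zeta),\qquad z\in\C .
\]
Since $g$ is continuous on $X$, the set $Y=\{\zeta\in X:g(\zeta)\ge\eta\}$ is a
compact subset of $\Omega$. By (\ref{fekete}), for large $n$ we have
$|q_n(\zeta)|\ge\|q_n\|_\G\,e^{n(g(\zeta)-\eta)}$ on $Y$. The function
\[
P_n(z)=\int_Y\frac{u_n(\zeta)}{z-\zeta}
\left(1-\frac{q_n(z)}{q_n(\zeta)}\right)dm(\zeta)
\]
is a polynomial of degree less than $n$, and
\[
\chi(z)F_n(z)-P_n(z)=\int_{X\setminus Y}u_n(\zeta)\,\frac{dm(\zeta)}{z-\zeta}
+\int_Yu_n(\zeta)\frac{q_n(z)}{q_n(\zeta)}\,\frac{dm(\zeta)}{z-\zeta}.
\]
For $z\in\G$, the factor in front of $dm(\zeta)/(z-\zeta)$ is at most
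$Ce^{-\eta n}$ in absolute value in both integrals. As
$\int_X|z-\zeta|^{-1}dm(\zeta)$ is bounded in $z$, the lemma follows.
\end{proof}

\section{The model functions}

\subsection{Bessel functions}

Let $\beta=(\alpha+1)/2>0$, so that
$L_\alpha=2^{2\beta}\Gamma(\beta)\Gamma(\beta+1)$. With the Bessel function
$J_\beta$ and the modified Bessel function $K_\beta$ we define
\[
j(z)=\Gamma(\beta+1)\Big(\frac2z\Big)^\beta J_\beta(z),\qquad
k(z)=\frac2{\Gamma(\beta)}\Big(\frac z2\Big)^\beta K_\beta(z).
\]
Powers are always principal. The function $j$ is entire, even and real on the real
line, and $j(0)=1$. The function $k$ is analytic in $|\arg z|<\pi$. We use the
following standard formulas \cite[10.30.2, 10.25.3, 10.27.9]{DLMF}. Uniformly in
$|\arg z|\le\pi$,
\[
K_\beta(z)\sim\tfrac12\Gamma(\beta)(z/2)^{-\beta}\quad(z\to0),\qquad
K_\beta(z)\sim\sqrt{\pi/(2z)}\,e^{-z}\quad(z\to\infty),
\]
and for $\Re z>0$
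\[
\pi iJ_\beta(z)=e^{-i\pi\beta/2}K_\beta(-iz)-e^{i\pi\beta/2}K_\beta(iz).
\]
In terms of $j$ and $k$ they give
\begin{equation}\label{kbound}
\lim_{z\to0}k(z)=1,\qquad |k(z)|\le C(1+|z|)^{\alpha/2}e^{-\Re z},
\qquad|\arg z|<\pi,
\end{equation}
and
\begin{equation}\label{jump}
\frac{k(-iz)-k(iz)}{2\pi iz}=\frac1{L_\alpha}\,j(z)\,(z^2)^{\alpha/2},
\qquad \Re z\ne0 .
\end{equation}
(For $\Re z<0$ note that both sides of (\ref{jump}) are even.) From
(\ref{kbound}), (\ref{jump}) and the continuity of $j$ we get
\begin{equation}\label{jbound}
|j(z)|\le C(1+|z|)^{-1-\alpha/2}e^{|y|},\qquad z\in\C .
\end{equation}

\subsection{A reproducing formula}

\begin{lem}\label{repro}
Let $\Lambda$ be either the arc $J_r$ with a small $r>0$, or the segment $[-r,r]$
with any $r>0$, oriented from left to right. Let $T^+$ and $T^-$ be the arcs of the
circle $|z|=r$ above and below $\Lambda$, oriented counterclockwise. Then, for
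every entire function $f$ and every $a>0$,
\[
f(0)=\frac{a^{\alpha+1}}{L_\alpha}\int_\Lambda f(z)j(az)(z^2)^{\alpha/2}dz
+\frac1{2\pi i}\sum_\pm\int_{T^\pm}f(z)k(\mp iaz)\frac{dz}z .
\]
\end{lem}

\begin{proof}
The arc $\Lambda$ meets the imaginary axis only at $0$. Hence
$f(z)k(-iaz)/z$ is analytic on and above $\Lambda$, and $f(z)k(iaz)/z$ is analytic
on and below $\Lambda$, except at $0$. Apply Cauchy's theorem to these two
functions in the parts of the annulus $\rho<|z|<r$ lying above and below
$\Lambda$, respectively, add the results and divide by $2\pi i$. The two
integrals along $\Lambda$ have opposite orientations. By (\ref{jump}) they combine
to the first term on the right, taken over $\Lambda\cap\{|z|\ge\rho\}$. By
(\ref{kbound}), the contribution of the circle $|z|=\rho$ tends to $-f(0)$ as
$\rho\to0$. Since $\alpha>-1$, we may let $\rho\to0$ in the integral over
$\Lambda$ as well.
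\end{proof}

Take here $\Lambda=[-r,r]$, $f=j$ and $a=1$. By (\ref{kbound}) and
(\ref{jbound}) the integrands on $T^\pm$ are $O(r^{-2})$, so $r\to\infty$ yields
\begin{equation}\label{norm}
\int_{-\infty}^\infty j(t)^2|t|^\alpha dt=L_\alpha .
\end{equation}

\subsection{The damped Bessel functions}

Given $\sigma>0$, $\sigma\ne\sigma_0$, take $M$ and $\delta$ from Lemma
\ref{green} and define
\begin{equation}\label{FG}
F_n(z)=j(n\sigma z)\,e^{-n(Mz^2+i\kappa z)},\qquad
G_n(z)=j(n\sigma z)\,e^{-n(Mz^2-i\kappa z)} .
\end{equation}

\begin{lem}\label{normlem}
For every continuous function $\varphi$ on $J_\delta$
\[
\lim_{n\to\infty}n^{\alpha+1}\int_{J_\delta}|F_n(z)|^2\varphi(z)|z|^\alpha ds(z)
=\frac{\varphi(0)L_\alpha}{\sigma^{\alpha+1}},
\]
and the same is true for $G_n$.
\end{lem}

\begin{proof}
By (\ref{jbound}) and Lemma \ref{green}(a), both $|F_n|$ and $|G_n|$ are at most
$C(1+n|z|)^{-1-\alpha/2}$ on $J_\delta$. Substitute $z=t/n+i\gamma(t/n)$. Then
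$|t|\le n|z|\le C|t|$ and $n\,ds/dt\le C$, so the new integrand, including the
factor $n^{\alpha+1}$, is dominated by the integrable function
$C(1+|t|)^{-2-\alpha}|t|^\alpha$. For fixed $t$ we have $nz\to t$, $nz^2\to0$ and
$n\,ds/dt\to1$. Hence the limit is
$\varphi(0)\int_{-\infty}^\infty j(\sigma t)^2|t|^\alpha dt$, and (\ref{norm})
applies.
\end{proof}

\section{Proof of Theorem \ref{thmain}}\label{secmain}

\subsection{The upper estimate}

\begin{prop}\label{upper}
We have
\[
\limsup_{n\to\infty}n^{\alpha+1}\lambda_n(\mu,0)
\le\frac{w(0)L_\alpha}{\sigma_0^{\alpha+1}} .
\]
\end{prop}

\begin{proof}
Fix $0<\sigma<\sigma_0$, and let $F_n$ be as in (\ref{FG}). By (\ref{jbound}) and
Lemma \ref{green}(b),
\[
|F_n(z)|\le Ce^{n(\sigma|y|+\kappa y-M\Re(z^2))}\le Ce^{n(g(z)-|z|^2)},
\qquad|z|\le\delta .
\]
The polynomials $P_n$ of Lemma \ref{approx} therefore satisfy
$P_n(0)=1+O(e^{-\eta n})$ and
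\[
\|P_n\|_{L^2(\mu)}\le\left(\int_{J_\delta}|F_n|^2d\mu\right)^{1/2}
+O(e^{-\eta n}).
\]
Using $P_n/P_n(0)$ as a test polynomial, and Lemma \ref{normlem} with
$\varphi=w$, we see that the upper limit in question is at most
$w(0)L_\alpha/\sigma^{\alpha+1}$. Now let $\sigma\nearrow\sigma_0$.
\end{proof}

\subsection{The lower estimate}

\begin{prop}\label{lower}
Let $P_n$ be polynomials of degree at most $n$ with $P_n(0)=1$ and
$\|P_n\|_\G\le e^{o(n)}$. Then
\[
\liminf_{n\to\infty}n^{\alpha+1}\int|P_n|^2d\mu
\ge\frac{w(0)L_\alpha}{\sigma_0^{\alpha+1}} .
\]
\end{prop}

\begin{proof}
Fix $\sigma>\sigma_0$, take $M$ and $\delta$ from Lemma \ref{green}, and apply Lemma
\ref{repro} with
\[
\Lambda=J_\delta,\qquad a=n\sigma,\qquad f(z)=P_n(z)e^{-n(Mz^2-i\kappa z)} .
\]
On $T^\pm$ we have, by (\ref{BW}), (\ref{kbound}) and Lemma \ref{green}(c),
\[
|f(z)k(\mp in\sigma z)|
\le e^{o(n)}e^{n(g(z)-M\Re(z^2)-\kappa y\mp\sigma y)}\le e^{o(n)-n\delta^2}.
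\]
So the integrals over $T^\pm$ tend to $0$. Since $f(0)=1$, we are left with
\[
1+o(1)=\frac{(n\sigma)^{\alpha+1}}{L_\alpha}
\int_{J_\delta}P_n(z)G_n(z)(z^2)^{\alpha/2}dz .
\]
The Cauchy--Schwarz inequality, followed by Lemma \ref{normlem} with
$\varphi=1/w$, gives
\begin{align*}
1+o(1)&\le\frac{(n\sigma)^{2\alpha+2}}{L_\alpha^2}
\int_{J_\delta}|G_n(z)|^2\frac{|z|^\alpha}{w(z)}\,ds(z)\int_{J_\delta}|P_n|^2d\mu\\
&\le(1+o(1))\frac{(n\sigma)^{\alpha+1}}{w(0)L_\alpha}\int|P_n|^2d\mu .
\end{align*}
Let $n\to\infty$ and then $\sigma\searrow\sigma_0$.
\end{proof}

Finally, let $P_n$ be extremal for $\lambda_n(\mu,0)$. Then
$\|P_n\|_{L^2(\mu)}^2\le\mu(\C)$, so (\ref{reg}) implies
$\|P_n\|_\G\le e^{o(n)}$. Since $\sigma_0=\pi\omega_\G(0)$, Propositions
\ref{upper} and \ref{lower} prove Theorem \ref{thmain}.\qed

\section{Proof of Theorem \ref{thend}}

As in \cite{DT}, we open up the arc by a square root. We may assume that $z_0=0$
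and that, near $0$, the arc $J$ is given by $t+i\gamma(t)$, $t\ge0$, with
$\gamma\in C^2$ and $\gamma(0)=\gamma'(0)=0$. Let
$\tilde\G=\{z:z^2\in\G\}$, and define a symmetric measure $\tilde\mu$ with support
$\tilde\G$ by
\[
\int f\,d\tilde\mu=\frac12\int\big(f(\sqrt u)+f(-\sqrt u)\big)d\mu(u).
\]

First we check that $\tilde\G$ is a $C^2$ arc near $0$. The function
$b(t)=\gamma(t)/t=\int_0^1\gamma'(\theta t)\,d\theta$ is $C^1$ for $t\ge0$ and $C^2$
for $t>0$, and $tb''=\gamma''-2b'$ is bounded. Hence $p=(1+ib)^{1/2}$ is $C^1$,
$p(0)=1$, and $tp''(t)$ is bounded. Near $0$ the set $\tilde\G$ is parametrized
by $z(r)=rp(r^2)$, where $r$ runs through a real neighborhood of $0$. This
function is $C^1$ with $z'(0)=1$, and
$z''(r)=6rp'(r^2)+4r^3p''(r^2)\to0$ as $r\to0$. So it is $C^2$. Moreover, since
$ds(z^2)=2|z|\,ds(z)$, on this arc
\[
d\tilde\mu(z)=w(z^2)|z|^{2\alpha+1}ds(z),\qquad 2\alpha+1>-1 .
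\]

The unbounded component of $\C\setminus\tilde\G$ is $\{z:z^2\in\Omega\}$, and its
Green's function is $g(z^2)/2$, where $g$ is the Green's function of $\Omega$
(see the proof of \cite[Theorem 5.2.5]{Ransford}). In particular, $0$ lies on the
outer boundary of $\tilde\G$. Formula (\ref{density}), applied to $\tilde\G$ at $z$
and to $\G$ at $z^2$, shows that $\omega_{\tilde\G}(z)=|z|\,\omega_\G(z^2)$ for small
$z\in\tilde\G\setminus\{0\}$. Therefore $M(\G,0)$ exists and equals
$\omega_{\tilde\G}(0)>0$.

Thus Propositions \ref{upper} and \ref{lower}, which do not require (\ref{reg}),
apply to $\tilde\mu$ with $2\alpha+1$ in place of $\alpha$. The constant in them
becomes
\[
c=\frac{w(0)L_{2\alpha+1}}{(\pi M(\G,0))^{2\alpha+2}}
=2^{2\alpha+2}\,\frac{w(0)\,\Gamma(\alpha+1)\Gamma(\alpha+2)}
{(\pi M(\G,0))^{2\alpha+2}} .
\]
Passing to the even part of a polynomial preserves its value at $0$ and does not
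increase its $L^2(\tilde\mu)$-norm. Also,
$\int|P(z^2)|^2d\tilde\mu(z)=\int|P|^2d\mu$ for every polynomial $P$. Hence
$\lambda_n(\mu,0)=\lambda_{2n}(\tilde\mu,0)$, and Proposition \ref{upper} gives
\[
\limsup_{n\to\infty}\,(2n)^{2\alpha+2}\lambda_n(\mu,0)\le c .
\]
Conversely, let $P_n$ be extremal for $\lambda_n(\mu,0)$. By (\ref{reg}) we have
$\|P_n\|_\G\le e^{o(n)}$, so Proposition \ref{lower} applies on $\tilde\G$ to the
sequence $P_{\lfloor n/2\rfloor}(z^2)$. Along even indices it gives
\[
\liminf_{n\to\infty}\,(2n)^{2\alpha+2}\lambda_n(\mu,0)\ge c .
\]
Division by $2^{2\alpha+2}$ completes the proof.\qed

\end{document}
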